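# Homogeneous form inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a form of degree $d$ in $n$ variables with integer coefficients, not assumed to factor, and let $V(F)$ be the volume of the region $|F|\le1$. Our starting point is Vojta's height inequality, a proof of which was announced in December 2026. We show that the number of integer solutions of $|F(\mathbf x)|\le m$ outside a suitable fixed hypersurface is $O(m^{n/d})$ if and only if $V(F)$ is finite. It is then asymptotic to $V(F)m^{n/d}$, with a power saving.

For nonsingular forms with $d>n$, the degree of the hypersurface, the upper bound and the error term depend only on $n$ and $d$. This carries the theorems of Mahler and Thunder, and the bound conjectured by Schmidt, beyond products of linear forms. The main step bounds the sum of any nonnegative semialgebraic function over integer points by its integral.

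## Introduction

Let $F\in\mathbb Z[X_1,\dots,X_n]$ be a nonzero form of degree $d$, where $n\ge2$. For $m\ge1$ we study the solutions $\mathbf x\in\mathbb Z^n$ of
$$|F(\mathbf x)|\le m.\tag1$$
Write $N_F(m)$ for their number. The real solutions have volume $V(F)m^{n/d}$.

For irreducible binary forms with $d\ge3$, Mahler [M] proved that $N_F(m)\sim V(F)m^{2/d}$, and Bean [B] bounded $V(F)$ absolutely. Thunder [T1] treated products of linear forms in any number of variables. For those of finite type he proved that $V(F)\ll1$, obtained the asymptotic formula, and established the bound $N_F(m)\ll m^{n/d}$, with a constant depending only on $n$ and $d$, which Schmidt [S] had conjectured for norm forms. Later refinements [T2], [St] also concern products of linear forms.

Few forms in three or more variables are such products. The subspace theorem restricts the solutions for products of many hypersurfaces [EF], and the determinant method gives upper bounds in boxes [HB], [AM]. For a general form, even finiteness outside a hypersurface is a case of the Lang–Vojta conjecture. Some hypersurface must be removed, as the solutions $(x,x,1)$ of $X_1^d-X_2^d+X_3^d=1$ show.

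Proofs of Vojta's conjecture were announced in December 2026 [O], [Al]. We use the case stated as (V) in Section 1. **Theorems 2–4 and the corollaries depend on (V)**, whose proof is in a preprint that we have not checked. They may equally be read as consequences of Vojta's conjecture. Theorem 1 does not use (V).

Vojta's inequality bounds the size of solutions, but does not count them. For a fixed nonsingular form it gives $|\mathbf x|\ll m^{1/(d-n)+\varepsilon}$ off a hypersurface, and an elementary lattice point count then yields the asymptotic formula only when $d>n^2$. So three questions remain. Is $V(F)$ uniformly bounded? Does Schmidt's bound persist? For which forms does the volume count the solutions?

Let $N_F(m;Z)$ be the number of solutions of (1) outside a hypersurface $Z$. Let $H_0(F)$ be the least height of a form equivalent to $F$ under $\mathrm{GL}_n(\mathbb Z)$.

**Theorem 1.** *Let $d>n$. There is a $\delta>0$ such that $V(F)\ll H_0(F)^{-\delta}$ for every nonsingular $F$. Both $\delta$ and the implicit constant depend only on $n$ and $d$.*

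**Theorem 2.** *Let $d>n$. For every nonsingular $F$ there is a homogeneous hypersurface $Z_F$ of degree $\ll1$ such that, for all $m\ge1$,*
$$|N_F(m;Z_F)-V(F)m^{n/d}|\ll m^{n/d-\delta}\qquad\text{and}\qquad N_F(m;Z_F)\ll m^{n/d}.$$
*Here $\delta>0$ and all implicit constants depend only on $n$ and $d$.*

The next result allows arbitrary singularities. The number $1/a(F)$ is the real log canonical threshold, defined in Section 1.

**Theorem 3.** *If $V(F)$ is finite, then $a(F)<d/n$, and for every $\varepsilon>0$ there is a homogeneous hypersurface $Z$, independent of $m$, with*
$$N_F(m;Z)=V(F)m^{n/d}+O_{F,\varepsilon}\big(m^{(n-1)/(d-a(F))+\varepsilon}\big).$$
*If $V(F)$ is infinite, then $N_F(m;Z)/m^{n/d}\to\infty$ for every hypersurface $Z$.*

The exponent $(n-1)/(d-a(F))$ is less than $n/d$, and has the same shape as in [T1]. Sometimes nothing need be removed.

**Corollary 1.** *Suppose $n=3$, $V(F)$ is finite, and $F$ has no nontrivial zero over $\mathbb Q$ or a real quadratic field. Then the formula of Theorem 3 holds for $N_F(m)$ itself.*

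For example, $F=X_1^5+2X_2^5+4X_3^5$ has no such zero, as one sees at a prime above 2. Hence $N_F(m)=V(F)m^{3/5}+O(m^{1/2+\varepsilon})$.

Theorems 2 and 3 come from a general principle.

**Theorem 4.** *Let $\varphi:\mathbb R^\ell\times\mathbb R^n\to[0,\infty)$ be semialgebraic over $\mathbb Q$, and let $\varepsilon>0$. There is a $C$ such that, for every $\mathbf t\in\mathbb Z^\ell$, some hypersurface $Z_{\mathbf t}$ of degree at most $C$ satisfies*
$$\sum_{\mathbf x\in\mathbb Z^n\setminus Z_{\mathbf t}}\frac{\varphi(\mathbf t,\mathbf x)}{(2+|\mathbf t|+|\mathbf x|)^{\varepsilon}}\le C\int_{\mathbb R^n}\varphi(\mathbf t,\mathbf x)\,d\mathbf x .$$

The lattice points of a convex body either lie in a hyperplane or number at most a constant times its volume. Theorem 4 gives a nonlinear analogue.

**Corollary 2.** *Let $B\ge2$, and let $S\subset[-B,B]^n$ be defined by sign conditions on at most $\kappa$ real polynomials of degree at most $\kappa$. Outside a hypersurface of degree at most $C$, the set $S$ has at most $CB^\varepsilon\operatorname{vol}(S)$ integer points, where $C=C(n,\kappa,\varepsilon)$.*

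The constants come from arguments by contradiction and are not computed.

Several ideas are borrowed. Applying conjectures of Lang and Vojta to tuples of points goes back to [CHM] and [Mc]. The successive minima of tangent lattices were studied by Peyre [Pe], and our proposition on them is related to Vojta's tautological conjecture [V2] and Pasten's small derivations [Pa]. Its proof adapts the algebraicity of positive foliations [BM], [Bo], [CP]. Our use of ultrapowers resembles that in the theory of globally valued fields [BDHS].

Section 1 contains definitions and states the proposition, which is proved in Sections 2 and 3. Section 4 uses it to count points. Section 5 estimates volumes, and Section 6 completes the proofs.

## 1. Definitions and quoted results

We write $|\mathbf x|$ for the sup norm and $\|\mathbf x\|$ for the Euclidean norm. A *hypersurface* is the zero set, possibly empty, of a nonzero polynomial over $\mathbb Q$. Let $H(F)$ be the largest absolute value of a coefficient of $F$, and put
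$$I_c(F)=\int_{\|\mathbf x\|=1}|F(\mathbf x)|^{-c},\qquad\text{so that}\qquad V(F)=I_{n/d}(F)/n .$$
By resolution of singularities, the $c>0$ with $I_c(F)<\infty$ form an open interval $(0,1/a(F))$. Thus $V(F)$ is finite exactly when $a(F)<d/n$. For nonsingular $F$ we have $a(F)\le1$.

We will use sequences of counterexamples, indexed by $\nu$. Fix a nonprincipal ultrafilter on the indices, and identify sequences that agree for almost all $\nu$. This gives rings ${}^*\mathbb Z\subset{}^*\mathbb Q\subset{}^*\mathbb R$. We usually omit $\nu$. Given a sequence $B\to\infty$, put
$$\operatorname{lg}y=\lim\frac{\log y_\nu}{\log B_\nu}\in[-\infty,\infty],$$
with limits taken along the ultrafilter. The elements of ${}^*\mathbb Q$ of logarithmic height $O(\log B)$ form a field $\mathcal K$. The letter $K$ denotes a finitely generated subfield of $\mathcal K$.

A *model* $(X,D)$ of $K$ is a smooth projective variety over $\mathbb Q$ with function field $K$, together with a reduced simple normal crossings divisor. The inclusion $K\subset{}^*\mathbb Q$ defines a sequence $P$ of rational points of $X$, of height $O(\log B)$, which avoids each proper closed subset for almost all $\nu$. A model $(X',D')$ of $K'\supseteq K$ *dominates* $(X,D)$ if $X'\to X$ is a morphism and $D'$ contains the preimage of $D$.

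A basis identifies a finite-dimensional $K$-space $E$ with $K^r$, and so gives a copy of $\mathbb Q^r$ for each $\nu$. We call $E$ *normed* if each copy has a lattice and a Euclidean norm, comparable with the standard ones up to factors $B^{O(1)}$. The lattice defines norms at the finite places. Subspaces, quotients, duals and tensor products inherit norms. For $e\ne0$, and for a basis $e_1,\dots,e_r$, put
$$\operatorname{ht}e=\operatorname{lg}\prod_w\|e\|_w,\qquad \deg E=-\operatorname{ht}(e_1\wedge\dots\wedge e_r),\qquad \mu(E)=\sup_{E'}\frac{\deg E'}{\dim E'}.$$
Here $w$ runs over the places of $\mathbb Q$, and $E'$ over the nonzero $K$-subspaces. These quantities are finite, and degree is additive in exact sequences.

A vector bundle on $X$, with an integral model and a continuous metric, gives norms on its generic fibre by evaluation at $P$. A map of bundles is *bounded*: its norm at $w$ is at most a constant $c_w$ independent of $\nu$, with $c_w=1$ for all but finitely many $w$. Such constants do not affect heights or degrees.

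Let $T(X,D)$ be the space of derivations of $K$, normed by $T_X$ at the finite places and by $T_X(-\log D)$ at infinity. Restriction of derivations from a dominating model is bounded.

We quote three results.

**(V)** ([V1, Conjecture 2.3]; [O, Theorem A].) *Let $X/\mathbb Q$ be smooth and projective, $D$ a reduced simple normal crossings divisor, $A$ ample and $\varepsilon>0$. For rational points $P$ outside a proper closed subset,*
$$h_{K_X+D}(P)\le N^{(1)}(D,P)+\varepsilon h_A(P)+O(1).$$
*Here $N^{(1)}(D,P)$ is the sum of $\log p$ over the primes at which $P$ reduces into $D$ on a fixed integral model.*

**(T)** ([ADK, Theorem 1.1].) *A dominant morphism of projective varieties over $\mathbb Q$ becomes, after projective birational modifications, a toroidal morphism $f:(X,D)\to(Y,D_Y)$ of smooth varieties with simple normal crossings divisors. The divisor $D$ may be made to contain the exceptional locus and the preimage of any given proper closed subset.*

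Toroidal means locally monomial with respect to these divisors. It follows that $T_X(-\log D)\to f^*T_Y(-\log D_Y)$ is surjective. Also, the components of $D$ that do not dominate $Y$ lie over $D_Y$.

**(I)** ([K, Theorem 4.2] and [RR, Proposition 1.12], applied to $\mathrm{GL}(E)$.) *Let $0\ne\theta\in E^{\otimes N}$. There are a $K$-rational flag $0=E_0\subset\dots\subset E_k=E$, with stabilizer $\mathcal P$, and integers $a_1\ge\dots\ge a_k$, with the following property. In a basis adapted to the flag, $\theta$ lies in a $\mathcal P$-stable coordinate subspace carrying a homogeneous polynomial $\Pi$ over $\mathbb Q$, of degree $b>0$, such that $\Pi(\theta)\neq0$ and*
$$\Pi\circ g=\prod_i\det(g\,|\,E_i/E_{i-1})^{a_i}\,\Pi\qquad(g\in\mathcal P).$$

Since the left side is polynomial in $g$, we have $a_k\ge0$.

A derivation $K\to{}^*\mathbb Q$ extends uniquely, with values in ${}^*\mathbb R$, to the elements of ${}^*\mathbb R$ algebraic over $K$. Our main tool is the following.

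**Proposition.** *Let $K$ have transcendence degree $r$. Take finitely many $g_i\in K\cap{}^*\mathbb Z$, and finitely many nonzero $u_j\in{}^*\mathbb R$ algebraic over $K$. Then there are $r$ derivations $v:K\to{}^*\mathbb Q$, linearly independent over ${}^*\mathbb Q$, with*
$$v(g_i)\in{}^*\mathbb Z,\qquad \operatorname{lg}|v(u_j)/u_j|\le0\qquad\text{for all }i,j.$$

## 2. Two inequalities involving heights

The first lemma is our only direct use of (V).

**Lemma 1.** *For every model $(X,D)$ of $K$ and every subfield $K_0\subseteq K$, the quotient $T(X,D)/\operatorname{Der}(K/K_0)$ has nonnegative degree. In particular, $\deg T(X,D)\ge0$.*

*Proof.* Passing to a dominating model can only lower the degree. By (T) we may therefore assume there is a toroidal morphism $f:(X,D)\to(Y,D_Y)$ to a model of $K_0$. Put $Q=f(P)$, and let $\Lambda$ be the lattice of $T_Y(-\log D_Y)$ at $Q$.

The logarithmic tangent map is surjective. So, up to bounded factors, the quotient norm at infinity is that of $T_Y(-\log D_Y)$, and the quotient lattice contains $\Lambda$.

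Discard a fixed finite set of primes, and suppose $Q$ reduces modulo $p$ into a component of $D_Y$ with local equation $y$. Near the reduction of $P$, the function $y$ is a unit times $\prod z_j^{b_j}$, where the $z_j$ are local coordinates. Some $z_j$ with $b_j>0$ vanishes at $P$ modulo $p$, and we may assume $p>b_j$. The vector $v=\partial/\partial z_j$ is $p$-integral for $T_X$, but $v(y)/y$ is not $p$-integral. Hence the quotient lattice contains $\Lambda$ with index at least $p$ at this place.

The degree in question is therefore at least
$$\lim\frac{-h_{K_Y+D_Y}(Q)+N^{(1)}(D_Y,Q)}{\log B}.$$
The sequence $Q$ avoids every proper closed subset and has height $O(\log B)$. Letting $\varepsilon\to0$ in (V) shows that the limit is nonnegative. ∎

The next argument is the usual one for slopes of tensor products; compare [RR] and [C].

**Lemma 2.** *If $U_1,\dots,U_N$ are normed $K$-spaces and $0\ne\theta\in U_1\otimes\dots\otimes U_N$, then $\operatorname{ht}\theta\ge-\sum_i\mu(U_i)$.*

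*Proof.* Rescale the archimedean norms by powers of $B$ so that every $\mu(U_i)=0$. Their orthogonal sum $E$ has $\mu(E)\le0$, as one sees by filtering a subspace with the successive projections. Apply (I) to $\theta\in E^{\otimes N}$.

At each place choose $g\in\mathcal P(\mathbb Q_w)$ taking the given basis to an orthonormal one. The coordinates of $g^{-1}\theta$ are at most $\|\theta\|_w$, so
$$|\Pi(\theta)|_w\le c_w\|\theta\|_w^b\prod_i|\det(g\,|\,E_i/E_{i-1})|_w^{a_i}.$$
The $i$th determinant has absolute value reciprocal to the norm of the wedge of the given basis of $E_i/E_{i-1}$. With $a_{k+1}=0$, the product formula gives
$$0\le b\operatorname{ht}\theta+\sum_ia_i\deg(E_i/E_{i-1})=b\operatorname{ht}\theta+\sum_i(a_i-a_{i+1})\deg E_i\le b\operatorname{ht}\theta.\qquad∎$$

## 3. Small derivations

*Proof of the proposition.* Choose a model on which each $g_i$ defines a morphism to $\mathbb P^1$. Arrange that $D$ contains the zeros and poles of the discriminants and nonzero coefficients of the minimal polynomials of the $u_j$.

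The differential of $g_i$ is bounded, and $g_i(P)$ is an integer. Hence $v(g_i)$ has bounded denominator for all $v$ in the lattice of $T(X,D)$.

Near a point of $X(\mathbb C)$, take suitable roots of the local equations of $D$. Every conjugate of $u_j$ becomes single-valued and meromorphic, without zeros or poles off $D$, and is thus a monomial times a unit. By compactness, $|v(u_j)/u_j|\ll\|v\|_\infty$.

It is therefore enough to show that the last successive minimum of the lattice has $\operatorname{lg}\le0$. Suppose not. By transference, the dual lattice has a nonzero vector $\xi$ with $\operatorname{lg}\|\xi\|_\infty\le-\delta<0$. Its coordinates lie in $\mathcal K$. Adjoin them to $K$, and let $r$ now denote the transcendence degree of the enlarged field. Then $\xi$ is a nonzero differential of $K$, and on every model dominating a certain fixed one,
$$\deg\big(T(X,D)/\ker\xi\big)=\operatorname{ht}\xi\le-\delta .\tag2$$
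We will contradict Lemma 1.

Put $\eta=\delta/r$ and $\varepsilon=\eta/6$. By Lemma 1 the degrees of $T(X,D)$ for these models are bounded below. Choose $T=T(X,D)$ with degree within $\varepsilon$ of their infimum. Then choose a $K$-subspace $W\subseteq T$ for which $\deg W-\eta\dim W$ is within $\varepsilon$ of its supremum. Comparison with $\ker\xi$ gives
$$\deg(T/W)\le-\delta+(r-1)\eta+\varepsilon<0 .\tag3$$
Thus $s=\dim W$ satisfies $0<s<r$. Comparison with the subspaces contained in $W$, and with those containing it, gives
$$\mu(W^*)\le-\eta+\varepsilon,\qquad\mu(T/W)\le\eta+\varepsilon .\tag4$$

Let $y_1,\dots,y_r$ be a transcendence basis of $K$. Choose a dominating model $\pi:(X_1,D_1)\to(X,D)$ of $K$ on which $(1:y_1:\dots:y_r)$ is a morphism, and on which $W$ extends to subbundles of both $\pi^*T_X$ and $\pi^*T_X(-\log D)$.

Let $J$ be the Jacobian of $\pi$. If $v$ is a local section of $\pi^*T_X$, then $Jv$ is a regular vector field on $X_1$, by Cramer's rule. The same holds for logarithmic vector fields and the logarithmic Jacobian. We use the ordinary version at finite places and the logarithmic version at infinity. With this convention, the choice of $(X,D)$ gives
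$$\operatorname{lg}\prod_w|J|_w^{-1}=\deg T(X,D)-\deg T(X_1,D_1)\le\varepsilon .\tag5$$

We first show that $W$ is closed under commutators. The commutator modulo $W$ is a tensor $\beta\in W^*\otimes W^*\otimes(T/W)$. Since
$$J^2\beta(v,v')=[Jv,Jv']\bmod W,$$
the tensor $J^2\beta$ is regular, in both the ordinary and logarithmic senses. If $\beta\neq0$, then (5) gives $\operatorname{ht}\beta\le2\varepsilon$. But Lemma 2 and (4) give $\operatorname{ht}\beta\ge\eta-3\varepsilon=3\varepsilon$. Hence $\beta=0$. A basis of $W$ dual to $s$ suitable differentials $dy_i$ therefore consists of commuting derivations.

Let $K_0$ be the field annihilated by $W$. By (3) and Lemma 1, $W$ is a proper subspace of $\operatorname{Der}(K/K_0)$. So some $s+1$ of the $y_i$ are algebraically independent over $K_0$. Let $m_1,\dots,m_R$ be their monomials of degree at most $e$, where $R=\binom{e+s+1}{s+1}$.

Call $(v_1\cdots v_jm_k)_{1\le k\le R}$, with $v_1,\dots,v_j\in W$, a *row of order $j$*. The rows of all orders $j\ge0$ span $K^R$. Indeed, their annihilator is stable under $W$. A nonzero vector in it of minimal support, with one entry equal to 1, would have all its entries in $K_0$. This is impossible, since the $m_k$ are independent over $K_0$.

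Among the nonzero determinants formed from $R$ rows, choose one whose total order $N$ is least. Rows of order at most $j$ span a space of dimension at most $(j+1)^s$. Therefore
$$N\ge\tfrac R2\big((\tfrac R2)^{1/s}-1\big),\qquad\text{and so}\qquad N/(eR)\to\infty\quad\text{as }e\to\infty .\tag6$$

Keep the orders of the rows fixed and vary the $N$ derivations. By the Leibniz rule and the minimality of $N$, the determinant is $K$-linear in each derivation. It thus defines a nonzero tensor $\theta\in(W^*)^{\otimes N}$. For the same reason, multiplying every $m_k$ by $z\in K$ multiplies $\theta$ by $z^R$.

Let $z$ be a local equation for the pullback of the hyperplane at infinity, so that the $z^em_k$ are regular. Evaluating the determinant on these functions and on the vector fields $Jv$ shows that $J^Nz^{eR}\theta$ is regular, again in both senses. Put $h=\lim h(1:y_1:\dots:y_r)/\log B$. Lemma 2, (4) and (5) give
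$$N(\eta-\varepsilon)\le\operatorname{ht}\theta\le N\varepsilon+eRh .$$
For large $e$ this contradicts (6). ∎

## 4. Lattices attached to a semialgebraic function

Fix $\varphi$ as in Theorem 4. We consider only $\mathbf t\in\mathbb Z^\ell$ for which $\Phi(\mathbf t)=\int\varphi(\mathbf t,\mathbf x)\,d\mathbf x$ is finite. Constants in this section depend on $\varphi$ and $\varepsilon$, but not on $\mathbf t$.

**Lemma 3.** *There is a finite set $\mathcal A\subset\mathbb Z[\mathbf T,\mathbf X,Y]$ with the following property. For each $\mathbf t$, near each $\mathbf x$ with $\varphi(\mathbf t,\mathbf x)>0$ outside a hypersurface of bounded degree, there are smooth nonvanishing functions $u_1,\dots,u_n$ such that:*

1. *$u_j-x_j$ depends only on $x_1,\dots,x_{j-1}$;*
2. *$u_j$ is a simple root of $A_j(\mathbf t,\mathbf x,Y)$ for some $A_j\in\mathcal A$;*
3. *$\varphi(\mathbf t,\mathbf x)|u_1\cdots u_n|\le\Phi(\mathbf t)$.*

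*Proof.* Put $\varphi_n=\varphi$ and define
$$\varphi_{j-1}(\mathbf t,x_1,\dots,x_{j-1})=\sup_{a<b}\ (b-a)\inf_{a<x_j<b}\varphi_j .$$
These functions take values in $[0,\infty]$ and are semialgebraic over $\mathbb Q$. Since $\varphi_{j-1}\le\int\varphi_j\,dx_j$, the integral of each is at most $\Phi(\mathbf t)$, and $\varphi_0\le\Phi(\mathbf t)$.

Take a cylindrical cell decomposition over $\mathbb Q$ [vdD, Chapter 3] such that, on each cell in $\mathbb R^{\ell+j}$, the function $\varphi_j$ is identically $0$, identically $\infty$, or positive, finite, continuous and monotone in $x_j$ in a fixed direction. The cells whose fibres over $\mathbf t$ are not open contribute a subset of a hypersurface of bounded degree.

Consider a cell with open fibre on which $\varphi>0$. Each $\varphi_j$ is positive on the corresponding projection, by descending induction, and is finite there because its integral is finite. Let $a_j(\mathbf t,x_1,\dots,x_{j-1})$ be an endpoint of the $x_j$-interval towards which $\varphi_j$ does not decrease. Then
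$$|x_j-a_j|\,\varphi_j\le\varphi_{j-1},$$
so $a_j$ is finite. The functions $u_j=x_j-a_j$ satisfy 1 and 3.

Let $\mathcal A$ contain polynomials defining the graphs of all the $u_j$, together with their derivatives in $Y$. At each point of a graph, one of the defining polynomials vanishes without vanishing identically in $Y$. Hence some member of $\mathcal A$ has a simple root there. Finally, remove the boundaries of the sets on which each member serves. These lie in a hypersurface of bounded degree. ∎

Call the points in Lemma 3 *regular*, and fix the $u_j$ as constructed. At a regular point put
$$\|\mathbf v\|_{\mathbf x}=\max_j|du_j(\mathbf v)/u_j|,\qquad\rho(\mathbf x)=|u_1\cdots u_n| .$$
By property 1, this is a norm on $\mathbb R^n$ whose unit ball has volume $2^n\rho(\mathbf x)$.

If $\mathbf t$ and $\mathbf x$ are sequences, then $u_j(\mathbf x)$ is algebraic over $\mathbb Q(\mathbf t,\mathbf x)$. Differentiating the equation in property 2 gives, for every derivation $v$,
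$$v\big(u_j(\mathbf x)\big)=du_j(v\mathbf x)+L_j(v\mathbf t),\tag7$$
where $L_j$ is a linear form over ${}^*\mathbb R$ independent of $v$.

**Lemma 4.** *Let $\varepsilon>0$. For each $\mathbf t$, every regular $\mathbf x\in\mathbb Z^n$ outside a hypersurface of bounded degree admits $n$ independent vectors $\mathbf v\in\mathbb Z^n$ with $\|\mathbf v\|_{\mathbf x}\le(2+|\mathbf t|+|\mathbf x|)^\varepsilon$.*

*Proof.* Otherwise there is a sequence $\mathbf t$ whose $\nu$th set of exceptions lies on no hypersurface of degree at most $2\nu$. Fix an integer $k>\ell/\varepsilon$. Divide the exceptions according to whether $|\mathbf x|\le(2+|\mathbf t|)^k$. One part lies on no hypersurface of degree at most $\nu$.

By a diagonal argument, we can choose from that part any fixed number of sequences of points whose coordinates are algebraically independent over $\mathbb Q(\mathbf t)$. For the part with small $|\mathbf x|$, choose $k'=k$ points $\mathbf x_i$ and put $B=2+|\mathbf t|$. For the other part, choose $k'=1$ point and put $B=|\mathbf x_1|$. In either case $B\to\infty$, the field $K=\mathbb Q(\mathbf t,\mathbf x_1,\dots,\mathbf x_{k'})$ lies in $\mathcal K$, and
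$$\ell\operatorname{lg}(2+|\mathbf t|)<k'\varepsilon .\tag8$$

The last minimum of $\mathbb Z^n$ for $\|\cdot\|_{\mathbf x_i}$ exceeds $B^\varepsilon$. By transference there is a nonzero integral linear form
$$\xi_i=\sum_jc_{ij}\,\frac{du_j}{u_j}(\mathbf x_i),\qquad|c_{ij}|\ll B^{-\varepsilon}.$$
Apply the proposition. For the $g$'s take the coordinates of $\mathbf t$ and the $\mathbf x_i$. For the $u$'s take the nonzero coordinates of $\mathbf t$ and all the $u_j(\mathbf x_i)$.

Let $\mathbf t'$ be a transcendence basis of $\mathbb Q(\mathbf t)$ chosen among its coordinates. For the derivations obtained, form the integral rows
$$\big(v\mathbf t',\ \xi_1(v\mathbf x_1),\dots,\xi_{k'}(v\mathbf x_{k'})\big).$$
Their matrix has independent columns, because $\mathbf t'$ and the coordinates of the $\mathbf x_i$ form a transcendence basis of $K$. So some maximal minor is a nonzero integer.

The entries in the $\mathbf t'$-columns have $\operatorname{lg}$ at most $\operatorname{lg}(2+|\mathbf t|)$. By (7), subtracting combinations of those columns reduces all entries in the last $k'$ columns to $\operatorname{lg}\le-\varepsilon$. By (8), the minor tends to zero, a contradiction. ∎

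**Lemma 5.** *Let $\varepsilon>0$, $B\ge2+|\mathbf t|$ and $M\ge1$. There are $\ll M$ regular points $\mathbf x\in\mathbb Z^n$ with $|\mathbf x|\le B$ for which at most $M$ vectors $\mathbf v\in\mathbb Z^n$ satisfy $\|\mathbf v\|_{\mathbf x}\le B^\varepsilon$.*

*Proof.* We may assume $M\le B^n$. Choose a prime $q$ with $2M<q\le4M$. Call $\mathbf a\in\{0,\dots,q-1\}^n$ *good for $\mathbf x$* if no nonzero $\mathbf v\in\mathbb Z^n$ with $\|\mathbf v\|_{\mathbf x}\le B^\varepsilon$ has $\mathbf a\cdot\mathbf v\equiv0\pmod q$.

For a point being counted, no such nonzero $\mathbf v$ is divisible by $q$, since otherwise there would be more than $M$ of them. Each therefore rules out a proportion $1/q$ of the $\mathbf a$, and at least half of the $\mathbf a$ are good. Hence one $\mathbf a$ is good for at least half of the points. It suffices to show that boundedly many of these points lie in any one class $\mathbf a\cdot\mathbf x\equiv b\pmod q$, with $0\le b<q$.

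Suppose that a sequence of such classes has size tending to infinity. Then $B\to\infty$. Put $\mathbf s=(\mathbf t,q,\mathbf a,b)$. For a large fixed $k$, choose $\mathbf x_1,\dots,\mathbf x_k$ in the class, each with a coordinate transcendental over the field generated by $\mathbf s$ and its predecessors. The field $K=\mathbb Q(\mathbf s,\mathbf x_1,\dots,\mathbf x_k)$ has transcendence degree at least $k$.

Apply the proposition. For the $g$'s take all these coordinates and the integers $(\mathbf a\cdot\mathbf x_i-b)/q$. For the $u$'s take the nonzero coordinates of $\mathbf s$ and all the $u_j(\mathbf x_i)$. Form the integral combinations of the resulting derivations with coefficients in $[0,B^{\varepsilon/2}]$.

There are at least $B^{k\varepsilon/2}$ combinations. They give at most $B^C$ values of $v\mathbf s$, with $C$ independent of $k$. For large $k$, subtracting two of them gives $v\ne0$ with $v\mathbf s=0$.

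Now $v\mathbf x_i$ is integral, and
$$\mathbf a\cdot v\mathbf x_i=q\,v\big((\mathbf a\cdot\mathbf x_i-b)/q\big)\equiv0\pmod q.$$
By (7), $\operatorname{lg}\|v\mathbf x_i\|_{\mathbf x_i}\le\varepsilon/2$. Since $\mathbf a$ is good, every $v\mathbf x_i$ is zero. Thus $v=0$, a contradiction. ∎

## 5. Volumes for nonsingular forms

In this section $d>n$ and $F$ is integral and nonsingular. We do not use (V).

Let $\Delta$ be the discriminant, of degree $e$. Let $Q_i$ be finitely many homogeneous generators, with integer coefficients, of the $\mathrm{SL}_n$-invariants of forms of degree $d$. Put
$$j_i=Q_i^e/\Delta^{\deg Q_i},\qquad |j(F)|=\max_i(1,|j_i(F)|),\qquad \mathfrak m(F)=\inf_{g\in\mathrm{SL}_n(\mathbb R)}H(F\circ g).$$
The $j_i$ depend only on the projective equivalence class of $F=0$.

**Lemma 6.** *For $0<c<1$, and with constants depending only on $n$, $d$ and $c$,*
$$I_c(F)\ll H(F)^e,\qquad V(F)\ll\mathfrak m(F)^{-n/d}|j(F)|,\qquad\log H_0(F)\ll\log(2+\mathfrak m(F)).$$

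*Proof.* Let $G$ be a real nonsingular form with $H(G)=1$. The resultant of its partial derivatives is a constant multiple of $\Delta(G)$. Hence $|\nabla G|\gg|\Delta(G)|$ on the shell $1\le\|\mathbf x\|\le2$. Integrating along a coordinate for which the derivative is largest shows that the part of the shell with $|G|\le y$ has measure $\ll y/|\Delta(G)|$. Therefore
$$I_c(G)\ll|\Delta(G)|^{-1}.\tag9$$
Taking $G=F/H(F)$ and using $|\Delta(F)|\ge1$ proves the first assertion.

Write $\mathfrak m=\mathfrak m(F)$, and note that $1\le|\Delta(F)|\ll\mathfrak m^e$. Choose $g$ with $H(F\circ g)\le2\mathfrak m$, and put $G=(F\circ g)/H(F\circ g)$.

The real forms of height 1 with $\mathfrak m(G)\ge1/2$ form a compact set. It contains no common zero of the $Q_i$, since such a zero is driven to $0$ by a real one-parameter subgroup [K]. Hence $\max|Q_i(G)|\gg1$, so $|\Delta(G)|^{-1}\ll|j(F)|$. The second assertion follows from (9) with $c=n/d$.

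Take a reduced basis of $g^{-1}\mathbb Z^n$, with lengths $b_1\le\dots\le b_n$ and $\prod b_i\asymp1$. In this basis we get a form equivalent to $F$, whose coefficient of $\prod X_i^{a_i}$ is an integer $\ll\mathfrak m\prod b_i^{a_i}$.

Its partial derivatives have no common nontrivial zero on $X_{i+1}=\dots=X_n=0$. So at least $i$ of them are not identically zero there, and one of these has index at most $n+1-i$. It follows that
$$\mathfrak m\,b_i^{d-1}b_{n+1-i}\gg1 .$$
The product of these $n$ quantities is $\asymp\mathfrak m^n$, so each is also $\ll\mathfrak m^n$. Thus
$$(d-1)\log b_i+\log b_{n+1-i}=O(\log(2+\mathfrak m)).$$
Since $d\ge3$, the equations for $i$ and $n+1-i$ give $\log b_i=O(\log(2+\mathfrak m))$. This proves the last assertion. ∎

**Lemma 7.** *Let $F$ be a sequence of nonsingular integral forms with $B=H(F)\to\infty$. There is a $\delta>0$ such that $\operatorname{lg}V(F)\le-\delta\operatorname{lg}|j(F)|$.*

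*Proof.* Let $K$ be generated by the coefficients $f_i$ of $F$. On $\mathbb P^{n-1}_K$ consider the $d$-canonical form
$$\sigma=\Big(\sum_i(-1)^iX_i\,dX_1\wedge\dots\wedge\widehat{dX_i}\wedge\dots\wedge dX_n\Big)^{\otimes d}\Big/F^n .$$
The volume $V(F)$ is a constant multiple of $\int_{\mathbb P^{n-1}(\mathbb R)}|\sigma|^{1/d}$.

For a smooth projective $Y$ with function field $K$, regard $\sigma$ as a relative form on $\mathbb P^{n-1}\times Y$, and put $\Gamma=-\frac1d\operatorname{div}\sigma$. On the generic fibre, $\Gamma=\frac nd\{F=0\}$ is effective and klt, and has anticanonical class.

For a prime divisor $S\subset Y$, let $c_S$ be the log canonical threshold of its pullback with respect to $\Gamma$, over the generic point of $S$. Then
$$M=\sum_S(c_S-1)S$$
is the moduli divisor of this lc-trivial fibration. We use two theorems of Ambro.

- If $Y$ is a sufficiently high model, the divisor $M$ on every higher model is the pullback of that on $Y$ [A1, Theorem 0.2].
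- On a generically finite cover of $Y$, the class of $M$ is pulled back from a big class on a variety $Y^!$. Over a dense open set, the family of pairs is also pulled back from $Y^!$ [A2, Theorem 3.3].

Take $Y$ high enough for the first statement, and so that $(f_i)$ and $(1:j_1:j_2:\dots)$ define morphisms to projective spaces. By the second statement the $j_i$ come from $Y^!$. Bigness shows that, for some rational $\delta>0$, the difference between $M$ and $\delta$ times the common polar divisor of the $j_i$ is $\mathbb Q$-linearly equivalent to an effective divisor. This descends from the cover by taking norms. Since $P$ avoids every proper closed subset,
$$h_M(P)\ge\delta\log|j(F)|-O(1).\tag{10}$$

Testing the threshold on $\mathbb P^{n-1}\times S$ itself gives $c_S-1\le-\frac nd\min_i\operatorname{ord}_Sf_i$. The Weil functions of $M$ therefore satisfy
$$\lambda_{M,p}(P)\le\tfrac nd\log\max_i|f_i|_p+O_p(1),$$
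where the error is zero for all but finitely many $p$. The $f_i$ are integers, so
$$\lambda_{M,\infty}(P)\ge h_M(P)-O(1).\tag{11}$$

It remains to estimate the integral. Apply (T) to $\mathbb P^{n-1}\times Y\to Y$, obtaining $f:(X',D')\to(Y',D_{Y'})$, with $D'$ containing the preimages of the supports of $\Gamma$ and $M$. Regard $\sigma$ as a section of the $d$th power of the relative logarithmic canonical bundle. We claim that
$$\tfrac1d\operatorname{div}\sigma\ge f^*M+\tfrac1dD'_{\rm hor},\tag{12}$$
where $D'_{\rm hor}$ consists of the components dominating $Y'$.

Both sides are supported on $D'$. Along a component $S'$, the left side has coefficient $1+\frac1d\operatorname{ord}_{S'}(\sigma\otimes\tau^d)$, where $\tau$ is a local generator of $\omega_{Y'}(D_{Y'})$. If $S'$ is horizontal, this is a log discrepancy of the generic fibre. It is positive, and hence at least $1/d$.

If $S'$ is vertical, its valuation restricts on $K$ to $k\operatorname{ord}_S$ for a prime divisor $S$ on some higher model of $K$. The log discrepancy of $S'$ for the corresponding pair is at least $kc_S$. The form $\tau$ has at most a simple pole along $S$. So the coefficient is at least $k(c_S-1)=\operatorname{ord}_{S'}f^*M$. This proves (12).

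Cover $X'(\mathbb R)$ by finitely many compact pieces on which the relative logarithmic canonical bundle is generated by $\bigwedge_{i<n}dz_i/z_i$. Here each $z_i$ is a rational function that is either a unit or a local equation for a component of $D'$. On the fibre over $P$, (12) gives
$$|\sigma|^{1/d}\ll \exp(-\lambda_{M,\infty}(P))\prod_{i<n}|z_i|^{\theta_i}\left|\frac{dz_i}{z_i}\right|,$$
where $\theta_i=1/d$ for horizontal components and $\theta_i=0$ otherwise.

When $\theta_i=0$, the function $z_i$ is a unit or divides a local equation for $f^*D_{Y'}$. Since $P$ has height $O(\log B)$, we then have $|z_i|\gg B^{-C}$ on the fibre. Off $D'$, the map $(z_1,\dots,z_{n-1})$ on the fibre has bounded multiplicity. Integration gives
$$V(F)\ll\exp(-\lambda_{M,\infty}(P))(\log B)^{n-1}.$$
The lemma follows from (10) and (11). ∎

## 6. Proof of the theorems

*Proof of Theorem 1.* Suppose the theorem fails. Since $V$ is invariant under equivalence, there is a sequence with $H(F_\nu)=H_0(F_\nu)$ and $V(F_\nu)>\nu H(F_\nu)^{-1/\nu}$. The first bound of Lemma 6 shows that $B=H(F)\to\infty$. Also $\operatorname{lg}V(F)\ge0$, so Lemma 7 gives $\operatorname{lg}|j(F)|=0$. The second bound of Lemma 6 now gives $\operatorname{lg}\mathfrak m(F)\le0$, contradicting the third. ∎

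*Proof of Theorem 4.* Assume $\Phi(\mathbf t)<\infty$. Put $\eta=\varepsilon/(n+1)$, and remove the hypersurfaces of Lemmas 3 and 4, with $\eta$ in the latter. For $B$ a power of 2, consider the remaining integer points with $\varphi>0$ and
$$B/2<2+|\mathbf t|+|\mathbf x|\le B .$$
The ball $\|\mathbf v\|_{\mathbf x}\le B^\eta$ contains $n$ independent integer vectors. The number of its integer points is therefore at most a constant times its volume [T1, Lemma 8], so is $\ll B^{n\eta}\rho(\mathbf x)$. In particular, $\rho(\mathbf x)\gg B^{-n\eta}$.

By Lemma 5, for any $R>0$ the number of our points with $\rho(\mathbf x)\le R$ is $\ll B^{n\eta}R$. Sum over dyadic $R\le B^n$, and estimate the points with larger $\rho$ trivially. Property 3 of Lemma 3 gives
$$\sum\varphi(\mathbf t,\mathbf x)\le\Phi(\mathbf t)\sum\rho(\mathbf x)^{-1}\ll\Phi(\mathbf t)B^{n\eta}\log B .$$
Multiplying by $B^{-\varepsilon}$ and summing over $B$ completes the proof. ∎

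Theorems 2 and 3 follow from one estimate.

**Lemma 8.** *Let $c>n/d$ and $0<\eta<(cd-n)/2$ be rational, and suppose $I_c(F)<\infty$. There is a homogeneous hypersurface $Z$ of degree $\ll1$ such that, for all $m\ge1$,*
$$|N_F(m;Z)-V(F)m^{n/d}|\ll\big(1+H(F)^\eta I_c(F)\big)\,m^{(n-1+2\eta)/(d-1/c)} .$$
*The constants depend only on $n$, $d$, $c$ and $\eta$.*

*Proof.* Apply Theorem 4 with $\varepsilon=\eta$, with $\mathbf t$ the coefficient vector of $F$, and with
$$\varphi=\max(1,|F(\mathbf x)|)^{-c}\,\|\mathbf x\|^{cd-n-\eta}$$
for $\|\mathbf x\|\ge1$ and $\varphi=0$ otherwise. Its integral is at most $I_c(F)/\eta$.

Let $G$ define the resulting hypersurface, and let $Z$ be the zero set of its leading homogeneous part. If $\mathbf x\notin Z$, then $G(k\mathbf x)\neq0$ for some $1\le k\le\deg G+1$. If also $\mathbf x$ solves (1) and $|\mathbf x|>R\ge1$, then $k\mathbf x$ contributes
$$\gg H(F)^{-\eta}m^{-c}R^{cd-n-2\eta}$$
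to the sum in Theorem 4. Each point arises from boundedly many $\mathbf x$. The number of these solutions is therefore
$$\ll H(F)^\eta I_c(F)\,m^cR^{n-cd+2\eta}.$$
The real solutions with $|\mathbf x|>R$ have volume at most
$$m^c\int_{|\mathbf x|>R}|F|^{-c}\ll I_c(F)\,m^cR^{n-cd}.$$

In the cube $|\mathbf x|\le R$, the number of solutions differs from their volume by $O(R^{n-1})$, uniformly in $F$ and $m$. This is Davenport's lemma [D]; the proof of [T1, Lemma 14] also applies to any form. The hypersurface $Z$ has $O(R^{n-1})$ integer points in the cube. Taking $R=m^{1/(d-1/c)}$, so that $m^cR^{n-cd}=R^{n-1}$, proves the lemma. ∎

*Proof of Theorem 2.* We may assume $H(F)=H_0(F)$. Fix $c_1$ with $n/d<c_1<1$, and put $c=(1-\theta)n/d+\theta c_1$. Hölder's inequality, Theorem 1 and Lemma 6 give
$$I_c(F)\le I_{n/d}(F)^{1-\theta}I_{c_1}(F)^\theta\ll H(F)^{-\delta(1-\theta)+e\theta},$$
with $\delta$ as in Theorem 1. Fix $\theta>0$ so small that this exponent is negative, with $c$ rational.

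Since $c>n/d$, we have $(n-1)/(d-1/c)<n/d$. For small $\eta$, the error in Lemma 8 is therefore $O(m^{n/d-\delta'})$, uniformly in $F$, with $\delta'>0$. The upper bound follows from $V(F)\ll1$. ∎

*Proof of Theorem 3.* If $V(F)$ is finite, use Lemma 8 with $c<1/a(F)$, with $1/c$ close to $a(F)$, and with $\eta$ small.

Suppose $V(F)$ is infinite. For any $Z$ and any fixed $L$, Davenport's lemma in the cube $|\mathbf x|\le Lm^{1/d}$ gives
$$\liminf_{m\to\infty}m^{-n/d}N_F(m;Z)\ge\operatorname{vol}\{\mathbf x:|\mathbf x|\le L,\ |F(\mathbf x)|\le1\}.$$
Let $L\to\infty$. ∎

*Proof of Corollary 1.* It suffices to show that the cone over each irreducible plane curve in $Z$ contains $O(m^{2/d})$ solutions. A nonzero solution is $k\mathbf x'$, with $\mathbf x'$ primitive and $k\le m^{1/d}$. A curve with finitely many rational points thus contributes $O(m^{1/d})$. By Faltings's theorem, any other curve has geometric genus zero or one, and it is not contained in $F=0$.

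In genus one, Siegel's approximation theorem gives $|F(\mathbf x')|\gg|\mathbf x'|^{d-1/2}$. By the Mordell–Weil theorem there are $(\log 2m)^{O(1)}$ possible $\mathbf x'$, which is enough.

In genus zero, parametrize the curve birationally by integral binary forms of degree $e$ without common factor. Their values at coprime arguments have bounded greatest common divisor. The pullback of $F$ is a binary form of degree $ed$. Each of its real zeros has degree at least three over $\mathbb Q$, and hence multiplicity at most $ed/3$. This form is therefore of finite type in the sense of [T1].

By [T1, Theorem 2], there are $O(y^{2/d})$ primitive points on the curve with $|F|\le y$. Summing with $y=m/k^d$ gives $O(m^{2/d})$. ∎

*Proof of Corollary 2.* We may assume $B$ is an integer. Normalize the nonzero defining polynomials $g_i$ to have largest coefficient of absolute value 1. Let $N$ be the number of monomials of degree at most $\kappa$, and put $y=(2N!B^{\kappa N})^{-1}$.

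The determinant of these monomials at any $N$ integer points of the box with $|g_i|\le y$ is an integer of absolute value less than 1. So all such points lie on one hypersurface of degree at most $\kappa$. Remove these hypersurfaces. The remaining integer points of $S$ fall into at most $2^\kappa$ classes, according to the signs $s_i$ of the $g_i$.

Round the coefficients of $4NB^\kappa y^{-1}g_i$ to integers, obtaining $g_i'$. The set
$$\{\mathbf x:|\mathbf x|\le B,\ s_ig_i'(\mathbf x)>NB^\kappa\text{ for all }i\}$$
contains the corresponding class and, if that class is nonempty, is contained in $S$. These sets belong to finitely many fixed semialgebraic families, with integer parameters of size $B^{O(1)}$. Apply Theorem 4 to their characteristic functions, with a sufficiently small multiple of $\varepsilon$. ∎
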